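\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{\sc Definition}
\newtheorem{Example}[Theorem]{\sc Example}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\wt}{\widetilde}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Compact semi-commutators on the polydisc]
{On Toeplitz operators on $H^2(\D^n)$: compact semi-commutators and small Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge2$, and let $f$ and $g$ be arbitrary bounded measurable functions on the torus $\T^n$. We show that the semi-commutator $T_fT_g-T_{fg}$ on the Hardy space $H^2(\D^n)$ is compact if and only if the non-analytic parts of $\bar f$ and $g$ live on complementary families of slices and
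\[
\|\Gamma_{\bar f}K_\lambda\|\,\|\Gamma_gK_\lambda\|\to0\qquad(\lambda\to\partial\D^n).
\]
Here $\Gamma$ denotes the small Hankel operator and $K_\lambda$ the normalized Szeg\H{o} kernel. This extends the theorem of Axler, Chang, Sarason and Volberg to the polydisc. For non-negative symbols we deduce that $T_fT_g$ is compact exactly when the product of the Poisson integrals of $f$ and $g$ tends to zero at the boundary.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines when a product of two Toeplitz operators on the Hardy space of the polydisc differs from a Toeplitz operator by a compact operator. We regard $H^2(\D^n)$ as a subspace of $L^2(\T^n)$, with orthogonal projection $P$. For $f\in L^\infty(\T^n)$, let $M_f$ be multiplication by $f$ and let $T_f=PM_f|_{H^2(\D^n)}$. The \emph{semi-commutator} of $T_f$ and $T_g$ is
\[
S(f,g)=T_fT_g-T_{fg}=PM_f(P-I)M_g|_{H^2(\D^n)} .
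\]
Let $Q_j$ be the orthogonal projection of $L^2(\T^n)$ onto the closed span of the monomials in which $z_j$ has a negative exponent. Thus $Q_jg=0$ means that $g$ is analytic in $z_j$. Put $Q=Q_1\cdots Q_n$. The \emph{small Hankel operator} with symbol $g$ and the \emph{normalized Szeg\H{o} kernel} at $\lambda\in\D^n$ are
\[
\Gamma_g=QM_g|_{H^2(\D^n)},\qquad
K_\lambda(z)=\prod_{j=1}^n\frac{(1-|\lambda_j|^2)^{1/2}}{1-\bar\lambda_jz_j}.
\]
We write $\lambda\to\partial\D^n$ when $\max_j|\lambda_j|\to1$.

For $n=1$ the problem has a classical solution. Brown and Halmos \cite{BH} proved that $S(f,g)=0$ exactly when $\bar f$ or $g$ is analytic. Axler, Chang and Sarason \cite{ACS} and Volberg \cite{Vol} characterized compactness in terms of Douglas algebras, and Zheng \cite{Zh} gave the following equivalent form.

\begin{Theorem}[\textsf{Axler, Chang, Sarason, Volberg; Zheng}]
Let $f,g\in L^\infty(\T)$. Then $S(f,g)$ is compact if and only if $\|\Gamma_{\bar f}K_\lambda\|\,\|\Gamma_gK_\lambda\|\to0$ as $|\lambda|\to1$.
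\end{Theorem}

For $n\ge2$ the picture has been incomplete.
\begin{itemize}
\item[(1)] On the bidisc, Gu and Zheng \cite{GZ} characterized the equation $S(f,g)=0$ and showed that a semi-commutator of finite rank is zero. They also obtained necessary conditions for compactness and examples of non-zero compact semi-commutators.
\item[(2)] Ding \cite{Di1,Di2} studied the corresponding algebraic questions on $\D^n$. He proved a boundary limit theorem which gives necessary conditions for compactness, and applied it to pluriharmonic symbols.
\item[(3)] For continuous symbols, compactness can be decided with the tensor product methods of Douglas and Howe \cite{DH}.
\end{itemize}
To the best of our knowledge, no necessary and sufficient condition for general bounded symbols has been obtained for any $n\ge2$. The difficulty lies in sufficiency. The proofs on the disc pass from estimates at single points $\lambda$ to Carleson measure estimates, and Carleson's example \cite{Ca} shows that this passage fails in general on the bidisc. See \cite{FS} for its effect on small Hankel operators.

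Our main result shows that, for semi-commutators, a test on kernels is nevertheless enough.

\begin{Theorem}\label{main}
Let $n\ge2$ and $f,g,h\in L^\infty(\T^n)$. Then $T_fT_g-T_h$ is compact if and only if $h=fg$ and the following two conditions hold.
\begin{itemize}
\item[(A)] For all $j\ne k$ there is a measurable set $E_{jk}\subseteq\T$ such that
\[
Q_jg=0\ \text{ a.e. on }\{z_k\notin E_{jk}\},\qquad
Q_j\bar f=0\ \text{ a.e. on }\{z_k\in E_{jk}\}.
\]
\item[(B)] $\|\Gamma_{\bar f}K_\lambda\|\,\|\Gamma_gK_\lambda\|\to0$ as $\lambda\to\partial\D^n$.
\end{itemize}
\end{Theorem}

Neither of (A) and (B) implies the other (Example \ref{examples}). For non-negative symbols they combine into one condition on the Poisson integrals $\wt f$ and $\wt g$.

\begin{Theorem}\label{positive}
Let $n\ge2$, and let $f,g\in L^\infty(\T^n)$ be non-negative. Then $T_fT_g$ is compact if and only if $\wt f(\lambda)\,\wt g(\lambda)\to0$ as $\lambda\to\partial\D^n$.
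\end{Theorem}

The plan of the proof comes from the argument by which Das, Gorai and Sarkar \cite[Theorem 3.1]{DGS} showed that Beurling type quotient modules of $H^2(\D^n)$, $n\ge3$, are not essentially normal. They factor a commutator through a projection, cut that projection down to a corner, and test on normalized kernels. In the test one coordinate tends to the circle while the others stay frozen. The limit is a product of two functions, and compactness would force it to vanish.

We apply the same test to $S(f,g)$. Here the product can vanish without either factor vanishing, and what the test yields is the family of sets $E_{jk}$. These sets cut $I-P$ down to the corner $Q$. The new point is that they also overcome Carleson's obstruction. Each is a subset of a single circle, so it produces a Carleson measure in one variable, and only products of such measures enter our estimates.

Several other ingredients are borrowed. The necessity argument is essentially that of \cite{GZ,Di1,Di2,Zh}, and we claim no novelty for it. Splitting the domain according to which symbol is small is the method of \cite{ACS,Zh}. Lemma \ref{bellman} is a Bellman function computation in the style of \cite{NTV}. Its combination with Green's formula and Carleson measures follows Wolff's proof of the corona theorem (see \cite{Ga}). The outer function in \eqref{carleman} is the one in the Carleman--Goluzin--Krylov formula (see \cite{Ai}).

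Section 2 collects notation and auxiliary facts. Section 3 carries out the kernel test and reduces $S(f,g)$ to a product of small Hankel operators. Section 4 proves compactness of that product, and with it Theorem \ref{main}. Section 5 treats non-negative symbols.

\section{Preparatory results}

We write $m$ for normalized Lebesgue measure on any torus, and $\|\cdot\|$ for the $L^2(m)$ norm or the operator norm. The letter $C$ denotes constants that depend only on $n$.

For $J\subseteq\{1,\dots,n\}$ put $Q_J=\prod_{j\in J}Q_j$. If $k\notin J$, then $Q_J$ commutes with multiplication by bounded functions of $z_k$. A product of two functions that are analytic in $z_j$ is again analytic in $z_j$. Hence, for $g\in L^\infty(\T^n)$, $u\in H^2(\D^n)$, $j\in J$, $k\notin J$ and measurable $E\subseteq\T$,
\begin{equation}\label{support}
Q_jg=0\text{ on }\{z_k\notin E\}\quad\Longrightarrow\quad Q_J(gu)=0\text{ on }\{z_k\notin E\}.
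\end{equation}
Statements about functions on the torus are understood almost everywhere.

For $\mu\in\D$ let $\vp_\mu(z)=(\mu-z)/(1-\bar\mu z)$. For $\lambda\in\D^n$ let $\vp_\lambda$ act coordinatewise. The Poisson integral of $h\in L^1(\T^n)$ is
\[
\wt h(\lambda)=\int h\,|K_\lambda|^2\,dm=\int h\circ\vp_\lambda\,dm .
\]
The operator $U_\lambda h=(h\circ\vp_\lambda)K_\lambda$ is a unitary involution of $L^2(\T^n)$. It commutes with each $Q_j$, and $U_\lambda M_gU_\lambda=M_{g\circ\vp_\lambda}$. In particular,
\begin{equation}\label{V}
V_g(\lambda):=\|\Gamma_gK_\lambda\|^2=\|Q(g\circ\vp_\lambda)\|^2 .
\end{equation}

\begin{Lemma}\label{super}
Let $g\in L^\infty(\T^n)$. Then $V_g$ is continuous on $\D^n$, and it is smooth and superharmonic in each variable separately.
\end{Lemma}

\begin{proof}
Continuity is clear. Fix the coordinates $\lambda_l$, $l\neq k$, and regard
\[
G=Q\Big(g\prod_{l\ne k}K_{\lambda_l}(z_l)\Big)
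\]
as a co-analytic function of $z_k$ with values in $L^2(\T^{n-1})$. Then
\[
Q(gK_\lambda)=Q_k(GK_{\lambda_k})=\big(G-\wt G(\lambda_k)\big)K_{\lambda_k}.
\]
Hence $V_g$ equals the Poisson integral of $\|G(\cdot)\|^2$, which is harmonic in $\lambda_k$, minus $\|\wt G(\lambda_k)\|^2$, which is smooth and subharmonic.
\end{proof}

Let $d\gamma(\mu)=\frac2\pi\log\frac1{|\mu|}\,dA(\mu)$, where $A$ is area measure on $\D$. For $x\in L^2(\T)$ put
\[
D_\mu x=\frac{\partial\wt x}{\partial\bar\mu}(\mu).
\]
The functional $D_\mu$ annihilates $H^2(\D)$. The functions $D_\mu\bar z^{\,k}=k\bar\mu^{k-1}$, $k\ge1$, are orthonormal in $L^2(\gamma)$. Therefore $x\mapsto D_{(\cdot)}x$ is a partial isometry from $L^2(\T)$ to $L^2(\gamma)$. With $D_\lambda=D_{\lambda_1}\otimes\cdots\otimes D_{\lambda_n}$ and $\gamma^n=\gamma\times\dots\times\gamma$, we obtain
\begin{equation}\label{LP}
\langle Qh,Qh'\rangle=\int_{\D^n}D_\lambda h\;\overline{D_\lambda h'}\,d\gamma^n(\lambda)\qquad(h,h'\in L^2(\T^n)).
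\end{equation}

Suppose that $\Psi\ge0$ is of class $C^2$ on $\D$ and that $\Delta\Psi\ge F_1-F_2$ with $F_1,F_2\ge0$. Green's formula on the discs $|\mu|<r$ and monotone convergence give
\begin{equation}\label{green}
\int F_1\,d\gamma\le\int F_2\,d\gamma+4\liminf_{r\to1}\int\Psi(r\zeta)\,dm(\zeta).
\end{equation}

For a measurable set $E\subseteq\T$, let $\omega_E$ be the Poisson integral of its characteristic function. Since $0\le\omega_E\le1$, the measure $|\nabla\omega_E|^2d\gamma$ is a Carleson measure whose norm is bounded by an absolute constant. Carleson's embedding theorem then gives the following (see \cite[Chapters I, II and VI]{Ga}).

\begin{Theorem}[\textsf{Carleson; Fefferman}]\label{carleson}
For $1<p<\infty$ there is a constant $C_p$, independent of $E$, such that
\[
\int_\D|\wt x|^p\,|\nabla\omega_E|^2\,d\gamma\le C_p\|x\|_p^p\qquad(x\in L^p(\T)).
\]
\end{Theorem}

The last lemma of this section allows us to insert superharmonic weights into \eqref{LP}.

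\begin{Lemma}\label{bellman}
Let $x\in L^2(\T)$, let $W>0$ be smooth and superharmonic on $\D$, and put $\Phi=|\wt x|^2W^{-1/2}$. Then
\[
\Delta\Phi(\mu)\ge|D_\mu x|^2\,W(\mu)^{-1/2}\qquad\text{and}\qquad|\nabla\Phi|^2\le11\,\Phi\,\Delta\Phi .
\]
\end{Lemma}

\begin{proof}
Put $a=|\nabla\wt x|\,W^{-1/4}$ and $b=|\wt x|\,|\nabla W|\,W^{-5/4}$. We have
\[
\Delta|\wt x|^2=2|\nabla\wt x|^2,\qquad\Delta(W^{-1/2})\ge\tfrac34W^{-5/2}|\nabla W|^2 .
\]
Therefore
\[
\Delta\Phi\ge2a^2-2ab+\tfrac34b^2\ge\tfrac12a^2+\tfrac1{12}b^2 .
\]
The first assertion follows because $|\nabla\wt x|^2\ge2|D_\mu x|^2$. For the second, note that $|\nabla\Phi|\le\Phi^{1/2}(2a+\frac12b)$, and that $(2a+\frac12b)^2\le11(\frac12a^2+\frac1{12}b^2)$ by the Cauchy--Schwarz inequality.
\end{proof}

\section{Necessary conditions for compactness}

We begin by sending one coordinate to the circle and freezing the rest. Fix $k$. For $b\in L^\infty(\T^n)$ and $\zeta\in\T$, let $b^\zeta\in L^\infty(\T^{n-1})$ be the slice of $b$ at $z_k=\zeta$. When $n=1$, slices and their Toeplitz operators are scalars.

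\begin{Lemma}\label{slices}
Let $n\ge1$. If $T_fT_g-T_h$ is compact on $H^2(\D^n)$, then $T_{f^\zeta}T_{g^\zeta}=T_{h^\zeta}$ for almost every $\zeta\in\T$. Moreover, $h=fg$.
\end{Lemma}

\begin{proof}
Let $\zeta$ be a Lebesgue point of the three $L^2(\T^{n-1})$-valued functions $\xi\mapsto f^\xi,g^\xi,h^\xi$, and write $K=K_{r\zeta}(z_k)$. For $b=f,g,h$,
\[
\|(b-b^\zeta)K\|^2=\int\|b^\xi-b^\zeta\|^2\,|K_{r\zeta}(\xi)|^2\,dm(\xi)\to0\qquad(r\to1).
\]
Let $p$ and $q$ be polynomials in the other variables. In the expression
\[
\langle(T_fT_g-T_h)pK,qK\rangle=\langle P(gpK),\bar fqK\rangle-\langle hpK,qK\rangle
\]
we may therefore replace each symbol by its slice, with an error that tends to zero. So the limit as $r\to1$ is $\langle(T_{f^\zeta}T_{g^\zeta}-T_{h^\zeta})p,q\rangle$. Since $pK\to0$ weakly, compactness makes this limit zero. This proves the first assertion. The zero operator is compact, so we can repeat the argument until no variables remain, and this gives $h=fg$.
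\end{proof}

\begin{Lemma}\label{rankone}
Let $n\ge1$. If $S(f,g)=0$, then $Q\bar f=0$ or $Qg=0$. If $S(f,g)$ is compact, then \textup{(B)} holds.
\end{Lemma}

\begin{proof}
For an operator $X$ on $H^2(\D^n)$, put $\Delta_jX=X-T_{z_j}^*XT_{z_j}$. If $X=PM_fYM_g|_{H^2(\D^n)}$, then $\Delta_jX$ has the same form, with $Y$ replaced by $Y-M_{\bar z_j}YM_{z_j}$. This operation sends $I$ to $0$. It sends $I-Q_j$ to minus the projection onto the closed span of the monomials in which $z_j$ has exponent $-1$. Hence, with $e=\bar z_1\cdots\bar z_n$,
\[
\big(\Delta_1\cdots\Delta_nS(f,g)\big)u=(-1)^n\langle gu,e\rangle\,P(fe).
\]
The norm of this operator is $\|P(\bar ge)\|\,\|P(fe)\|=\|Qg\|\,\|Q\bar f\|$, which proves the first assertion.

Now apply this identity to $f\circ\vp_\lambda$ and $g\circ\vp_\lambda$, and conjugate by $U_\lambda$. The maps $\Delta_j$ commute and have norm at most $2$. So by \eqref{V}, for every $j$,
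\[
\|\Gamma_{\bar f}K_\lambda\|\,\|\Gamma_gK_\lambda\|\le2^{n-1}\|S(f,g)-T_\psi^*S(f,g)T_\psi\|,\qquad\psi=\vp_{\lambda_j}(z_j).
\]
If $\lambda_j\to\zeta\in\T$, then $T_\psi\to\zeta I$ and $T_\psi^*\to\bar\zeta I$ strongly. When $S(f,g)$ is compact, the right side therefore tends to zero. Every sequence tending to $\partial\D^n$ has a subsequence of this kind for some $j$, and (B) follows.
\end{proof}

\begin{Theorem}\label{necessity}
Let $n\ge2$. If $T_fT_g-T_h$ is compact, then $h=fg$, and \textup{(A)} and \textup{(B)} hold.
\end{Theorem}

\begin{proof}
By the two lemmas, only (A) remains. We prove it by induction together with the following statement.
\begin{itemize}
\item[$(Z_n)$] If $S(f,g)=0$ on $H^2(\D^n)$, then for each $j$ either $Q_j\bar f=0$ or $Q_jg=0$.
\end{itemize}
Lemma \ref{rankone} gives $(Z_1)$. Assume $(Z_{n-1})$, and let $S(f,g)$ be compact on $H^2(\D^n)$. Slice in the variable $z_k$. By Lemma \ref{slices}, $S(f^\zeta,g^\zeta)=0$ for almost every $\zeta$. Thus (A) holds with
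\[
E_{jk}=\{\zeta\in\T:Q_jg^\zeta\ne0\}.
\]

To obtain $(Z_n)$, suppose that $S(f,g)=0$ but $Q_j\bar f\ne0$ and $Q_jg\ne0$ for some $j$. By (A), $0<m(E_{jk})<1$ for all $k\ne j$. By Lemma \ref{rankone} we may assume that $Qg=0$, the case $Q\bar f=0$ being symmetric. Choose $J$ minimal among the sets with $j\in J$ and $Q_Jg=0$. Then $J$ contains some $k\ne j$. The function $Q_{J\setminus\{k\}}g$ is non-zero and analytic in $z_k$, and by \eqref{support} it vanishes on $\{z_k\notin E_{jk}\}$. This is impossible, because a non-zero function in $H^2(\D)$ cannot vanish on a set of positive measure.
\end{proof}

Condition (A) removes every part of $I-P$ except the corner $Q$.

\begin{Proposition}\label{corner}
If \textup{(A)} holds, then $S(f,g)=(-1)^n\Gamma_{\bar f}^*\Gamma_g$.
\end{Proposition}

\begin{proof}
Expanding $P=\prod_j(I-Q_j)$, we get, for $u,v\in H^2(\D^n)$,
\[
\langle S(f,g)u,v\rangle=\sum_{J\ne\emptyset}(-1)^{|J|}\langle Q_J(gu),Q_J(\bar fv)\rangle .
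\]
If $J\neq\{1,\dots,n\}$, choose $j\in J$ and $k\notin J$. By \eqref{support}, $Q_J(gu)$ vanishes on $\{z_k\notin E_{jk}\}$ and $Q_J(\bar fv)$ vanishes on $\{z_k\in E_{jk}\}$. So that term is zero.
\end{proof}

\section{Compact products of small Hankel operators}

Throughout this section $n\ge2$, and $E^c=\T\setminus E$.

\begin{Definition}
Let $E_1,\dots,E_n\subseteq\T$ be measurable. A function $g\in L^\infty(\T^n)$ is \emph{carried by} $(E_1,\dots,E_n)$ if for each $k$ there is $j\ne k$ such that $Q_jg=0$ on $\{z_k\notin E_k\}$.
\end{Definition}

We use this notion through the following observation. Let $g$ be carried by $(E_1,\dots,E_n)$ and let $u\in H^2(\D^n)$. For each $l\ne k$, let $\ell_l$ be a bounded linear functional on $L^2(\T)$ that annihilates $H^2(\D)$. Applying $\ell_l$ to $gu$ in the variable $z_l$, for all $l\ne k$, leaves a function of $z_k$, and
\begin{equation}\label{carried}
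x=\Big(\bigotimes_{l\ne k}\ell_l\Big)(gu)\in L^2(\T)\quad\text{vanishes off }E_k .
\end{equation}
Indeed, $x$ is unchanged when $gu$ is replaced by $Q_j(gu)$, so \eqref{support} applies.

The main result of this section is the following.

\begin{Theorem}\label{hankel}
Let $g$ be carried by $(E_1,\dots,E_n)$ and let $F$ be carried by $(E_1^c,\dots,E_n^c)$. If $V_F(\lambda)V_g(\lambda)\to0$ as $\lambda\to\partial\D^n$, then $\Gamma_F^*\Gamma_g$ is compact.
\end{Theorem}

The proof rests on two lemmas in one variable. In both, $E\subseteq\T$ is measurable, $\omega=\omega_E$, and $0<\delta<1/2$. The first concerns the points from which $E$ looks small.

\begin{Lemma}\label{edge}
If $x\in L^2(\T)$ vanishes off $E$, then
\[
\int_{\{\omega<\delta\}}|D_\mu x|^2\,d\gamma(\mu)\le6\sqrt\delta\,\|x\|^2 .
\]
\end{Lemma}

\begin{proof}
Take $W=\delta+\omega$ in Lemma \ref{bellman}. The radial maximal function of $\wt x$ belongs to $L^2(\T)$. So dominated convergence gives
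\[
\int\Phi(r\zeta)\,dm(\zeta)\to(1+\delta)^{-1/2}\|x\|^2\qquad(r\to1).
\]
By \eqref{green}, $\int|D_\mu x|^2W^{-1/2}d\gamma\le4\|x\|^2$. It remains to note that $W\le2\delta$ on $\{\omega<\delta\}$.
\end{proof}

The second lemma concerns the region
\[
\Omega=\{\mu\in\D:\delta\le\omega(\mu)\le1-\delta\}.
\]
It replaces $\gamma|_\Omega$ by the Carleson measure
\[
d\nu=\mathbf 1_{\{\omega\le1-\delta/2\}}\,|\nabla\omega|^2\,d\gamma ,
\]
and it replaces $D_\mu$ by another functional that annihilates $H^2(\D)$.

To define this functional, let $L\ge1$. Let $\alpha$ be an outer function with $|\alpha|=1$ on $E$ and $|\alpha|=L$ on $E^c$. Then $|\alpha(\mu)|=L^{1-\omega(\mu)}\ge1$. Put
\begin{equation}\label{carleman}
\Lambda_\mu x=\wt x(\mu)-\frac{\wt{\alpha x}(\mu)}{\alpha(\mu)}=\int(x\circ\vp_\mu)\,\kappa_\mu\,dm,
\qquad\kappa_\mu=1-\frac{\alpha\circ\vp_\mu}{\alpha(\mu)} .
\end{equation}
The function $\kappa_\mu$ is analytic, with $\kappa_\mu(0)=0$ and $\|\kappa_\mu\|_\infty\le2L$. In particular, $\Lambda_\mu$ annihilates $H^2(\D)$. By Theorem \ref{carleson},
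\begin{equation}\label{crude}
\int|\Lambda_\mu x|^2\,d\nu(\mu)\le CL^2\|x\|^2\qquad(x\in L^2(\T)).
\end{equation}

\begin{Lemma}\label{middle}
Let $x\in L^2(\T)$ vanish off $E$, and let $W\ge1$ be smooth and superharmonic on $\D$. Then
\[
\int_\Omega|D_\mu x|^2\,W^{-1/2}\,d\gamma\le\frac C{\delta^2}\Big(\int|\Lambda_\mu x|^2\,W^{-1/2}\,d\nu+L^{-\delta}\|x\|^2\Big).
\]
\end{Lemma}

\begin{proof}
Choose a smooth function $\rho:\mathbb R\to[0,1]$ that equals $1$ on $[\delta,1-\delta]$, is supported in $[\delta/2,1-\delta/2]$, and satisfies $|\rho'|^2+|\rho''|\le C\delta^{-2}$. Put $\chi=\rho(\omega)$, and let $\Phi$ be as in Lemma \ref{bellman}. That lemma gives
\[
4\chi|\nabla\chi|\,|\nabla\Phi|\le\tfrac12\chi^2\Delta\Phi+88|\nabla\chi|^2\Phi .
\]
Since $\omega$ is harmonic, $\Delta(\chi^2)=(\rho^2)''(\omega)|\nabla\omega|^2$. Hence
\[
\Delta(\chi^2\Phi)\ge\tfrac12\chi^2\Delta\Phi-C\delta^{-2}\,\mathbf 1_{\{\omega\le1-\delta/2\}}\,|\nabla\omega|^2\,\Phi .
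\]
Almost every radial limit of $\omega$ is $0$ or $1$, so $\chi(r\zeta)\to0$ almost everywhere. Also $\chi^2\Phi\le|\wt x|^2$. By dominated convergence, the boundary term in \eqref{green} vanishes for $\Psi=\chi^2\Phi$. Using Lemma \ref{bellman} once more, we obtain
\begin{equation}\label{cacc}
\int_\Omega|D_\mu x|^2\,W^{-1/2}\,d\gamma\le C\delta^{-2}\int|\wt x|^2\,W^{-1/2}\,d\nu .
\end{equation}
We have $|\alpha(\mu)|\ge L^{\delta/2}$ for $\nu$-almost every $\mu$. Moreover $\|\alpha x\|=\|x\|$, because $x$ vanishes off $E$. So Theorem \ref{carleson} gives
\[
\int|\wt x(\mu)-\Lambda_\mu x|^2\,d\nu\le L^{-\delta}\int|\wt{\alpha x}|^2\,d\nu\le CL^{-\delta}\|x\|^2 .
\]
Insert this in \eqref{cacc} and use $W\ge1$.
\end{proof}

We now apply Lemma \ref{middle} in each variable in turn. Let $\Omega_k$ and $\nu_k$ be the region and the measure associated with $E_k$ and $\delta$, and put $\mathbf\Omega=\Omega_1\times\dots\times\Omega_n$.

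\begin{Proposition}\label{key}
For $0<\delta<1/2$ there is $\eps=\eps(\delta,n)>0$ with the following property. If $g$ is carried by $(E_1,\dots,E_n)$ and $\|g\|_\infty\le1$, then
\[
\int_{\mathbf\Omega\cap\{V_g\le\eps\}}|D_\lambda(gu)|^2\,d\gamma^n(\lambda)\le\delta\|u\|^2\qquad(u\in H^2(\D^n)).
\]
\end{Proposition}

\begin{proof}
The numbers $L_1,\dots,L_n\ge1$ and $\eps>0$ will be chosen at the end. Let $\Lambda^k_\mu$ and $\kappa^k_\mu$ be given by \eqref{carleman} for $E_k$ and $L_k$. Put $\gamma_k=\gamma|_{\Omega_k}$ and
\[
W=1+V_g/\eps .
\]
By Lemma \ref{super}, $W$ is smooth and superharmonic in each variable. For $0\le k\le n$ define
\[
I_k=\int\big|(\Lambda^1_{\lambda_1}\otimes\dots\otimes\Lambda^k_{\lambda_k}\otimes D_{\lambda_{k+1}}\otimes\dots\otimes D_{\lambda_n})(gu)\big|^2\,W^{-1/2}\,d\sigma_k,
\]
where $\sigma_k=\nu_1\times\dots\times\nu_k\times\gamma_{k+1}\times\dots\times\gamma_n$. The integral in the statement is at most $\sqrt2\,I_0$.

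We first compare $I_{k-1}$ with $I_k$. Freeze $\lambda_l$ for all $l\neq k$. Let $x$ be the function of $z_k$ obtained from $gu$ by applying $\Lambda^l_{\lambda_l}$ for $l<k$ and $D_{\lambda_l}$ for $l>k$. By \eqref{carried}, $x$ vanishes off $E_k$. So Lemma \ref{middle} applies in the variable $\lambda_k$.

Now integrate over the frozen variables. The map $gu\mapsto x$ is a tensor product of Hilbert space operators. Those with $l<k$ have norm at most $CL_l$ by \eqref{crude}, and those with $l>k$ are contractions. Hence the integral of $\|x\|^2$ is at most $C(L_1\cdots L_{k-1})^2\|u\|^2$, and
\begin{equation}\label{step}
I_{k-1}\le C\delta^{-2}\Big(I_k+L_k^{-\delta}(L_1\cdots L_{k-1})^2\|u\|^2\Big).
\end{equation}

Next we estimate $I_n$. Put $\kappa(z)=\prod_k\kappa^k_{\lambda_k}(z_k)$ and $\Lambda_\lambda=\bigotimes_k\Lambda^k_{\lambda_k}$. Since $(u\circ\vp_\lambda)\kappa$ belongs to $z_1\cdots z_nH^2(\D^n)$,
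\begin{equation}\label{pairing}
\Lambda_\lambda(gu)=\int(g\circ\vp_\lambda)(u\circ\vp_\lambda)\,\kappa\,dm=\int Q(g\circ\vp_\lambda)\,(u\circ\vp_\lambda)\,\kappa\,dm .
\end{equation}
By the theorem of M.~Riesz, $Q$ is bounded on $L^6(\T^n)$. H\"older's inequality and \eqref{V} therefore give
\[
\|Q(g\circ\vp_\lambda)\|_3\le\|Q(g\circ\vp_\lambda)\|_2^{1/2}\,\|Q(g\circ\vp_\lambda)\|_6^{1/2}\le CV_g(\lambda)^{1/4}.
\]
Put $y=|u|^{3/2}$, so that $\|u\circ\vp_\lambda\|_{3/2}=\wt y(\lambda)^{2/3}$. Since $V_g\le\eps W$, it follows from \eqref{pairing} that
\[
|\Lambda_\lambda(gu)|^2\,W(\lambda)^{-1/2}\le C(L_1\cdots L_n)^2\,\eps^{1/2}\,\wt y(\lambda)^{4/3}.
\]
The measure $\sigma_n$ is a product. So we can apply Theorem \ref{carleson}, with $p=4/3$, in one variable after another, and get
\[
\int\wt y^{\,4/3}\,d\sigma_n\le C\|y\|_{4/3}^{4/3}=C\|u\|^2 .
\]
Combining this bound for $I_n$ with \eqref{step}, we find
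\[
I_0\le C\delta^{-2n}\Big(\sum_{k=1}^nL_k^{-\delta}(L_1\cdots L_{k-1})^2+(L_1\cdots L_n)^2\eps^{1/2}\Big)\|u\|^2 .
\]
Choose $L_1,L_2,\dots,L_n$ large, in this order, and then choose $\eps$ small. In this way the right side becomes at most $\delta\|u\|^2/\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hankel}]
We may assume that $\|F\|_\infty\le1$ and $\|g\|_\infty\le1$. Fix $0<\delta<1/2$, and take $\eps$ from Proposition \ref{key}. Write $\omega_k=\omega_{E_k}$. Since $\omega_{E_k^c}=1-\omega_k$, the region $\mathbf\Omega$ is the same for $F$ and for $g$.

For a Borel set $Z\subseteq\D^n$, define an operator $X_Z$ on $H^2(\D^n)$ by
\[
\langle X_Zu,v\rangle=\int_ZD_\lambda(gu)\,\overline{D_\lambda(Fv)}\,d\gamma^n(\lambda).
\]
By \eqref{LP}, $X_{\D^n}=\Gamma_F^*\Gamma_g$. Also by \eqref{LP}, each of the two factors in the integrand has $L^2(\gamma^n)$ norm at most $\|u\|$ or $\|v\|$, respectively. We consider three kinds of sets.
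\smallskip

{\sf Case I:} $Z$ is contained in $\{\omega_k(\lambda_k)<\delta\}$ or in $\{\omega_k(\lambda_k)>1-\delta\}$ for some $k$.

In the first situation, freeze $\lambda_l$ for $l\ne k$. By \eqref{carried}, Lemma \ref{edge} applies in the variable $\lambda_k$. Integrating over the frozen variables gives
\[
\int_Z|D_\lambda(gu)|^2\,d\gamma^n\le6\sqrt\delta\,\|u\|^2 .
\]
In the second situation the same estimate holds for $Fv$, with $E_k^c$ in place of $E_k$. In both, $\|X_Z\|\le\sqrt6\,\delta^{1/4}$.
\smallskip

{\sf Case II:} $Z$ is contained in $\mathbf\Omega\cap\{V_g\le\eps\}$ or in $\mathbf\Omega\cap\{V_F\le\eps\}$.

Proposition \ref{key}, applied to $g$ or to $F$, gives $\|X_Z\|\le\delta^{1/2}$.
\smallskip

{\sf Case III:} $Z$ is contained in $\{V_g>\eps\}\cap\{V_F>\eps\}$.

By hypothesis, $Z$ is relatively compact in $\D^n$. So the functionals $D_\lambda$, $\lambda\in Z$, are uniformly bounded. The map $u\mapsto D_{(\cdot)}(gu)$ from $H^2(\D^n)$ to $L^2(Z,\gamma^n)$ is then Hilbert--Schmidt, and $X_Z$ is compact.
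\smallskip

The polydisc is a disjoint union of $2n$ sets of the first kind, two of the second kind and one of the third. Hence $\Gamma_F^*\Gamma_g$ lies within $2n\sqrt6\,\delta^{1/4}+2\delta^{1/2}$ of a compact operator. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity is Theorem \ref{necessity}. Conversely, assume that $h=fg$ and that (A) and (B) hold. For each $k$ choose some $j\ne k$, and put $E_k=E_{jk}$. Then $g$ is carried by $(E_1,\dots,E_n)$, and $\bar f$ is carried by $(E_1^c,\dots,E_n^c)$. By Theorem \ref{hankel}, $\Gamma_{\bar f}^*\Gamma_g$ is compact. By Proposition \ref{corner}, so is $S(f,g)$.
\end{proof}

\section{Compact products for non-negative symbols}

For non-negative symbols, the functionals \eqref{carleman} let us compare condition (B) directly with the Poisson integrals.

\begin{proof}[Proof of Theorem \ref{positive}]
We may assume that $0\le f,g\le1$. We first show that each of the two conditions in the theorem implies the following:
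\begin{equation}\label{sep}
\text{for each $k$ and almost every $\zeta\in\T$, either $f^\zeta=0$ or $g^\zeta=0$.}
\end{equation}
If $T_fT_g$ is compact, then $T_{f^\zeta}T_{g^\zeta}=0$ almost everywhere by Lemma \ref{slices}. A Toeplitz operator with a non-zero non-negative symbol is injective, because a non-zero Hardy function is non-zero almost everywhere. So \eqref{sep} holds. If instead $\wt f\,\wt g\to0$, take $\lambda_k=r\zeta$, set the other coordinates equal to $0$, and let $r\to1$. Fatou's theorem gives $\int f^\zeta dm\cdot\int g^\zeta dm=0$ almost everywhere, which is again \eqref{sep}.

Assume \eqref{sep}, and let $E_k$ be the set of $\zeta$ for which the slice of $g$ at $z_k=\zeta$ is non-zero. Then $g$ vanishes off $\prod_kE_k$, and $f$ vanishes off $\prod_kE_k^c$. Thus $fg=0$, and (A) holds with $E_{jk}=E_k$. By Theorem \ref{main}, it remains to show that (B) is equivalent to $\wt f\,\wt g\to0$.

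One direction follows from the inequalities $V_g\le\wt{g^2}\le\wt g$ and $V_f\le\wt f$. For the other, let $c>0$ and suppose that $\wt f(\lambda)\wt g(\lambda)\ge c$. Then $\wt g(\lambda)\ge c$, and for every $k$,
\[
1-\omega_{E_k}(\lambda_k)\ge\wt f(\lambda)\ge c .
\]
Choose $L$ with $(1+L^{-c})^n\le3/2$. Form $\kappa$ as in \eqref{pairing}, with $L_1=\dots=L_n=L$. Wherever $g\circ\vp_\lambda\ne0$, each factor of $\kappa$ is within $L^{-c}$ of $1$, so $\operatorname{Re}\kappa\ge1/2$ there. Taking $u=1$ in \eqref{pairing}, we obtain
\[
\frac c2\le\Big|\int(g\circ\vp_\lambda)\,\kappa\,dm\Big|\le(2L)^n\|\Gamma_gK_\lambda\| .
\]
The same bound holds for $f$, by symmetry. Hence (B) forces $\{\wt f\,\wt g\ge c\}$ to be relatively compact in $\D^n$ for every $c>0$.
\end{proof}

\begin{Example}\label{examples}
Let $n\ge2$.

(a) Let $f=z_1\cdots z_n$ and $g=\bar f$. Then $\Gamma_g$ has rank one, so (B) holds. But $-S(f,g)$ is the projection onto the infinite dimensional space $H^2(\D^n)\ominus fH^2(\D^n)$. So (A) fails.

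(b) Let $0<m(E)<1$. Let $g$ and $f$ be the characteristic functions of $E^n$ and $(E^c)^n$. Then (A) holds, and
\[
\wt f(\lambda)\,\wt g(\lambda)=\prod_{k=1}^n\omega_E(\lambda_k)\big(1-\omega_E(\lambda_k)\big).
\]
The function $\omega_E$ takes the value $1/2$ on every circle $|\mu|=r$ with $r$ close to $1$. So $T_fT_g$ is not compact, and (B) fails.
\end{Example}

On the disc, compactness is also understood for commutators \cite{GoZ} and for finite sums of finite products of Toeplitz operators \cite{GuoZ}. Theorem \ref{main} does not cover these. For such operators the kernel test produces fields of subspaces in place of the sets $E_{jk}$, and our proof of Lemma \ref{middle} does not apply to them. Commuting Toeplitz operators on the bidisc are described in \cite{DSZ}. We end with a question: can compactness of $T_fT_g-T_gT_f$ on $H^2(\D^n)$, and in particular essential normality of $T_f$, be decided by slices and normalized kernels alone?

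\begin{thebibliography}{99}

\bibitem{Ai} L. Aizenberg, \emph{Carleman's Formulas in Complex Analysis}, Kluwer, Dordrecht, 1993.

\bibitem{ACS} S. Axler, S.-Y. A. Chang and D. Sarason, \emph{Products of Toeplitz operators}, Integral Equations Operator Theory 1 (1978), 285--309.

\bibitem{BH} A. Brown and P. R. Halmos, \emph{Algebraic properties of Toeplitz operators}, J. Reine Angew. Math. 213 (1964), 89--102.

\bibitem{Ca} L. Carleson, \emph{A counterexample for measures bounded on $H^p$ for the bi-disc}, Mittag-Leffler Report No. 7, 1974.

\bibitem{DGS} B. K. Das, S. Gorai and J. Sarkar, \emph{On quotient modules of $H^2(\D^n)$: essential normality and boundary representations}, arXiv preprint, 2014.

\bibitem{Di1} X. Ding, \emph{Products of Toeplitz operators on the polydisk}, Integral Equations Operator Theory 45 (2003), 389--403.

\bibitem{Di2} X. Ding, \emph{The finite sum of finite products of Toeplitz operators on the polydisk}, J. Math. Anal. Appl. 320 (2006), 464--481.

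\bibitem{DSZ} X. Ding, S. Sun and D. Zheng, \emph{Commuting Toeplitz operators on the bidisk}, J. Funct. Anal. 263 (2012), 3333--3357.

\bibitem{DH} R. G. Douglas and R. Howe, \emph{On the $C^*$-algebra of Toeplitz operators on the quarter-plane}, Trans. Amer. Math. Soc. 158 (1971), 203--217.

\bibitem{FS} S. H. Ferguson and C. Sadosky, \emph{Characterizations of bounded mean oscillation on the polydisk in terms of Hankel operators and Carleson measures}, J. Anal. Math. 81 (2000), 239--267.

\bibitem{Ga} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, New York, 1981.

\bibitem{GoZ} P. Gorkin and D. Zheng, \emph{Essentially commuting Toeplitz operators}, Pacific J. Math. 190 (1999), 87--109.

\bibitem{GZ} C. Gu and D. Zheng, \emph{The semi-commutator of Toeplitz operators on the bidisc}, J. Operator Theory 38 (1997), 173--193.

\bibitem{GuoZ} K. Guo and D. Zheng, \emph{The distribution function inequality for a finite sum of finite products of Toeplitz operators}, J. Funct. Anal. 218 (2005), 1--53.

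\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg, \emph{The Bellman functions and two-weight inequalities for Haar multipliers}, J. Amer. Math. Soc. 12 (1999), 909--928.

\bibitem{Vol} A. L. Volberg, \emph{Two remarks concerning the theorem of S. Axler, S.-Y. A. Chang and D. Sarason}, J. Operator Theory 7 (1982), 209--218.

\bibitem{Zh} D. Zheng, \emph{The distribution function inequality and products of Toeplitz operators and Hankel operators}, J. Funct. Anal. 138 (1996), 477--501.

\end{thebibliography}

\end{document}
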